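\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sR}{\mathscr{R}}
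\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RR}{\mathbf{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Test ideals and alterations beyond finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiecchio, Enescu, Miller and Schwede showed that the test ideal $\tau(X,\Delta)$ is the image of a trace map from an alteration when the anti-canonical algebra $\sR(-K_X-\Delta)$ is finitely generated. We show that finite generation is needed only up to algebraic equivalence, \'etale locally on $X$. We also show that the alteration can be taken separable, which answers a question of theirs. The formula is false without some hypothesis, even for surfaces with no boundary. In fact, over an algebraically closed field other than $\overline{\mathbb{F}}_p$, it holds for all pairs \'etale over a normal surface if and only if the dual graphs of the singularities of the surface are trees.
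\end{abstract}

\maketitle

\section{Introduction}

Blickle, Schwede and Tucker proved that the test ideal of a pair $(X,\Delta)$ in characteristic $p>0$ is given by the formula that defines the multiplier ideal, once resolutions are replaced by alterations \cite{BST}. Explicitly, if $K_X+\Delta$ is $\bQ$-Cartier, then
\begin{equation}\label{eq.Formula}
\tau(X,\Delta)=\Image\big(\pi_*\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta)\rceil)\xrightarrow{\Tr}\cO_X\big)
\end{equation}
for every sufficiently large alteration $\pi:Y\to X$. Triples $(X,\Delta,\fa^t)$ were treated in \cite{ST}. Both sides of \eqref{eq.Formula} make sense for every pair, if $\pi^*$ is the pullback of de Fernex and Hacon \cite{dFH}. The main theorem of Chiecchio, Enescu, Miller and Schwede \cite[Theorem A]{CEMS} says that \eqref{eq.Formula} holds when the algebra $\sR(-K_X-\Delta)=\bigoplus_{n\ge0}\cO_X(\lfloor -n(K_X+\Delta)\rfloor)$ is finitely generated.

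Finite generation is a strong condition. On a normal surface it forces $K_X+\Delta$ to be $\bQ$-Cartier. Yet on a surface $\pi^*$ is just Mumford's numerical pullback, and numerically $\bQ$-Cartier divisors are known to serve as well as $\bQ$-Cartier ones in several questions on multiplier and test ideals \cite{BdFFU,dFDTT,Tak}. In this paper we study how far \eqref{eq.Formula} extends.

Call a $\bQ$-divisor on $X$ \emph{abelian} if a positive multiple of it is linearly equivalent to the pullback of an element of $\Pic^0(A)$ along a rational map from $X$ to an abelian variety $A$. On a normal variety over an algebraically closed field, every Weil divisor algebraically equivalent to zero is abelian. Our first result says that such divisors can be ignored when checking finite generation.

\begin{theoremA}[Theorem \ref{thm.Main}, Corollary \ref{cor.Finite}]
Let $X$ be a normal integral $F$-finite scheme over a perfect field $k$, and let $\Delta\geq0$ be a $\bQ$-divisor. Suppose that, \'etale locally on $X$, there is an abelian $\bQ$-divisor $N$ such that $\sR(-K_X-\Delta+N)$ is finitely generated. Then \eqref{eq.Formula} holds for some separable alteration $\pi:Y\to X$ and for every alteration dominating it.
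\begin{itemize}
\item If $X$ is of finite type over $k$, then $Y$ can be chosen regular.
\item If $\sR(-K_X-\Delta)$ itself is finitely generated, then $\pi$ can instead be chosen finite and separable.
\end{itemize}
In particular, $\tau(X,\Delta)$ is the intersection of the images in \eqref{eq.Formula} over all separable alterations.
\end{theoremA}

We prove the statement on alterations for triples $(X,\Delta,\fa^t)$ with $t$ rational, although we do not claim that $\pi$ is independent of $t$. The case $k=\mathbb{F}_p$ and $N=0$ recovers \cite[Theorem A]{CEMS}. It also answers the question in \cite[Section 5]{CEMS} of whether separable alterations suffice.

The statement one would most like is \eqref{eq.Formula} with no hypothesis at all. This is false, and for surfaces we identify the obstruction.

\begin{theoremB}[Theorem \ref{thm.Surfaces}]
Let $X$ be a normal surface over an algebraically closed field $k\neq\overline{\mathbb{F}}_p$ of characteristic $p$. The following are equivalent.
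\begin{enumerate}
\item[(a)] The dual graph of every singular point of $X$ is a tree.
\item[(b)] For every \'etale $X'\to X$ and every $\bQ$-divisor $\Delta\geq0$ on $X'$, formula \eqref{eq.Formula} holds for some alteration of $X'$.
\end{enumerate}
\end{theoremB}

The genera of the exceptional curves play no role here. Over $\overline{\mathbb{F}}_p$ normal surfaces are $\bQ$-factorial \cite{Art62}, so (b) always holds. The failure does not depend on having a boundary.

\begin{theoremC}[Theorem \ref{thm.NoBoundary}]
Over every algebraically closed field $k\neq\overline{\mathbb{F}}_p$ of characteristic $p$, there is a normal affine surface $X$ with
\[
\tau(X)\subsetneq\bigcap_{\pi:Y\to X}\Image\big(\pi_*\cO_Y(\lceil K_Y-\pi^*K_X\rceil)\to\cO_X\big),
\]
where $\pi$ runs over all alterations.
\end{theoremC}

Thus algebraic equivalence cannot be replaced by numerical equivalence in Theorem A. These results should be compared with recent work of Ajit \cite{Aji}. He shows that on a normal affine $F$-finite scheme $\tau(X)=\tau(X,\Gamma)$ for some $\Gamma$ with $K_X+\Gamma$ $\bQ$-Cartier, and deduces that $\tau(X)$ is a trace image from a finite separable cover. That description uses the auxiliary boundary $\Gamma$, whereas \eqref{eq.Formula} involves only the given pair.

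The proof of \eqref{eq.Formula} in \cite{BST} rests on the equational lemma of \cite{HH,HL}, which kills a cohomology class whose Frobenius images satisfy a monic equation. For a class twisted by a non-torsion $M\in\Pic^0(A)$, these images are twisted by the distinct bundles $M^{p^e}$, and the lemma does not apply. We treat all twists at once and use the Fourier--Mukai transform to return to an untwisted equation. The properness of $\Pic^0(A)$ is essential for this. A cycle in a dual graph gives a family of twists parametrized by $\mathbb{G}_m$, and there we construct a class that no alteration kills.

Several ingredients come from earlier work. The Fourier--Mukai transform was applied to Cartier modules by Hacon and Patakfalvi \cite{HP}. Lemma \ref{lem.Equational} is a coherent form of Bhatt's observations on the \'etale cohomology of absolute integral closures \cite{Bha20}; see also \cite{Bha12}. Perturbing equations to make them separable goes back to Singh \cite{Sin} and is used in \cite{SS,DT}. The combination of Frobenius and Serre vanishing at the end of Section \ref{sec.FM} follows \cite{ST}.

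\section{Preliminaries}

\begin{setting}
As in \cite{CEMS}, $X$ is a normal, integral, separated, Noetherian $F$-finite scheme with a dualizing complex satisfying $F^!\omega_X^\bullet\cong\omega_X^\bullet$. It lies over a perfect field $k$, which may be $\mathbb{F}_p$. We normalize $\omega_X^\bullet$ so that its lowest cohomology sheaf $\omega_X$ is in degree $0$. Separated schemes of finite type over $X$ carry the induced dualizing complexes.

An \emph{alteration} is a proper, surjective, generically finite map from a normal integral scheme. It is \emph{separable} if the extension of function fields is. A \emph{triple} $(X,\Delta,\fa^t)$ consists of a $\bQ$-divisor $\Delta\ge0$, a nonzero ideal sheaf $\fa$ and a rational number $t\geq0$. We write $\Tr^e$ for the trace of $F^e$ and usually omit $F^e_*$ after it. These maps commute with the traces of alterations.
\end{setting}

\subsection{Test ideals}

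Suppose $X=\Spec R$. The (big) test ideal $\tau(X,\Delta,\fa^t)$ is the smallest nonzero ideal $J$ with $\Tr^e(sJ)\subseteq J$ for all $e>0$ and all
\begin{equation}\label{eq.Maps}
s\in\fa^{\lceil t(p^e-1)\rceil}\cdot\cO_X(\lfloor(1-p^e)(K_X+\Delta)\rfloor).
\end{equation}
It commutes with \'etale base change. For every sufficiently divisible nonzero $f\in R$,
\begin{equation}\label{eq.TauSum}
\tau(X,\Delta,\fa^t)=\sum_{e\geq0}\Tr^e\big(f\,\fa^{\lceil tp^e\rceil}\,\cO_X(\lceil K_X-p^e(K_X+\Delta)\rceil)\big).
\end{equation}
If $q=p^r$ and $(q-1)\Delta$ is integral, then for such $f$ we also have
\begin{equation}\label{eq.TauVeronese}
\tau(X,\Delta)=\sum_{e\geq0}\Tr^{re}\big(f\,\cO_X((1-q^e)(K_X+\Delta))\big).
\end{equation}
See \cite[Sections 2.1 and 4]{CEMS} for these descriptions.

\subsection{Pullback of Weil divisors}

Let $D$ be a $\bQ$-divisor on $X$ and $\pi:Y\to X$ an alteration. Following \cite{dFH,CEMS}, the coefficient of $\pi^*D$ along a prime divisor with valuation $v$ is $\inf_m v(\cO_X(-mD))/m$, where $m>0$ and $mD$ is integral. Given a triple, let $G$ be the divisorial part of the subscheme defined by $\fa\cO_Y$, and put
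\[
I_Y=\Tr\big(\pi_*\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta)-tG\rceil)\big).
\]
These constructions commute with \'etale base change.

\begin{lemma}\label{lem.Easy}
For every alteration, $\tau(X,\Delta,\fa^t)\subseteq I_Y\subseteq\cO_X$. If $Y'$ dominates $Y$, then $I_{Y'}\subseteq I_Y$.
\end{lemma}

\begin{proof}
For a finite surjection $\rho:Y'\to Y$ and an $\mathbb{R}$-divisor $D$ on $Y$, the trace sends $\cO_{Y'}(\lceil K_{Y'}+\rho^*D\rceil)$ into $\cO_Y(\lceil K_Y+D\rceil)$. Alterations are finite over points of codimension one. This gives $I_{Y'}\subseteq I_Y$, and in particular $I_Y\subseteq I_X\subseteq\cO_X$.

Now let $X$ be affine and put $D=-\pi^*(K_X+\Delta)-tG$. An element $s$ as in \eqref{eq.Maps} satisfies $\Div_Y(s)+(p^e-1)D\geq0$. So it multiplies $\cO_Y(\lceil K_Y+D\rceil)$ into $\cO_Y(\lceil K_Y+p^eD\rceil)$, which $\Tr^e$ sends back into $\cO_Y(\lceil K_Y+D\rceil)$. Hence $\Tr^e(sI_Y)\subseteq I_Y$. Since $I_Y\ne0$, it contains the test ideal.
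\end{proof}

\begin{lemma}\label{lem.Nef}
Suppose $X$ is affine. Let $\mu:W\to X'\to X$ be a composite of projective birational maps of normal schemes, with $X'\to X$ small or the identity. Let $P$ be a $\bQ$-Cartier $\bQ$-divisor on $W$ that is nef over $X$ and numerically trivial over $X'$, and put $D=\mu_*P$. Then $H^0(X,nD)=H^0(W,\lfloor nP\rfloor)$ whenever $n\geq0$ and $nD$ is integral. Moreover $(\mu\rho)^*(-D)=-\rho^*P$ for every alteration $\rho:Y\to W$.
\end{lemma}

\begin{proof}
If $\Div_X(s)+nD\geq0$, then $\Div_W(s)+nP$ is numerically trivial over $X'$ and has effective pushforward to $X'$. It is effective by the negativity lemma \cite[Section 2]{BMP}. This proves the first statement and the inequality $(\mu\rho)^*(-D)\geq-\rho^*P$.

Choose a Cartier divisor $Z\geq0$ on $W$ with $-Z$ ample. For every $m>0$ the divisor $mP-Z$ is ample, so a multiple of it is base point free. Hence $(\mu\rho)^*(-D)\leq-\rho^*P+\frac1m\rho^*Z$ for all $m$.
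\end{proof}

\subsection{Abelian divisors}

\begin{definition}
A $\bQ$-divisor $N$ on $X$ is \emph{abelian} if $nN\sim a^*M$ for some integer $n>0$, abelian variety $A$ over $k$, rational map $a:X\dashrightarrow A$ over $k$, and $M\in\Pic^0(A)$. The map $a$ is defined in codimension one, so $a^*M$ is a Weil divisor class.
\end{definition}

\begin{example}
Let $X$ be a variety and $k$ algebraically closed. A family of Weil divisors $D_c$ parametrized by a smooth projective curve $C$ defines a morphism $a:X_{\rm reg}\to\Pic^d(C)$ for some $d$. If $\cP$ is a Poincar\'e bundle, then $D_c-D_{c'}\sim a^*(\cP_c\otimes\cP_{c'}^{-1})$. Thus Weil divisors algebraically equivalent to zero are abelian.
\end{example}

More divisors become abelian on \'etale neighborhoods.

\begin{lemma}\label{lem.NoTorus}
Let $X$ be a normal variety over an algebraically closed field $k$, and let $\mu:W\to X$ be the normalized blowup of an ideal cosupported at a closed point $x$. Let $E$ be the reduced fiber over $x$, and suppose that $\Pic^0(E)$ contains no copy of $\mathbb{G}_m$. If $P$ is a $\bQ$-Cartier $\bQ$-divisor on $W$ that is numerically trivial over $X$, then $\mu_*P$ is abelian on an \'etale neighborhood of $x$.
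\end{lemma}

\begin{proof}
We may replace $P$ by a multiple, so assume it is Cartier with $P|_E\in\Pic^0(E)$. By Chevalley's theorem, $\Pic^0(E)_{\rm red}$ is an extension of an abelian variety by a unipotent group. Its image under multiplication by a large power of $p$ is therefore an abelian subvariety $A'$, and we may assume $P|_E\in A'$. The universal line bundle on $E\times A'$, rigidified at a point of $E$, defines a morphism $a_0:E\to A:=\Pic^0(A')$. We have $\cO_E(P)\cong a_0^*M$ for some $M\in\Pic^0(A)$.

Let $\mathcal{I}$ be the relatively ample exceptional ideal and $W_n=V(\mathcal{I}^n)$. Fix $n_0\geq1$ with $H^1(\mathcal{I}^n/\mathcal{I}^{n+1})=0$ for $n\geq n_0$. For $j\gg0$ the map $[p^j]\circ a_0$ extends to $W_{n_0}$, since $[p^j]$ factors through the $j$th relative Frobenius. The obstruction to extending a map to $A$ from $W_n$ to $W_{n+1}$ lies in $H^1(\mathcal{I}^n/\mathcal{I}^{n+1})^{\oplus\dim A}$. So $[p^j]\circ a_0$ extends to the formal completion of $W$ along $E$. By Grothendieck's existence theorem and Artin approximation \cite{Art69}, it extends to a morphism $a:W\to A$ after we replace $X$ by an \'etale neighborhood of $x$.

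The bundle $\cO_W(p^jP)\otimes a^*M^{-1}$ is trivial on $E$, so some $p$-power of it is trivial on $W_{n_0}$. By the same vanishing, a trivializing section lifts to every $W_n$. The theorem on formal functions shows that this power is trivial over a neighborhood of $x$.
\end{proof}

\section{Separable covers and the Fourier--Mukai transform}\label{sec.FM}

In this section we prove the technical result behind Theorem A.

\begin{setting}\label{set.Tower}
Let $X=\Spec R$ and let $W\to X$ be a projective alteration. The letter $L$ ranges over the finite extensions of $K(W)$ in a fixed separable closure, and $W_L$ is the normalization of $W$ in $L$. We omit pushforwards along $W_L\to W$ from the notation. Put $\cO^s=\bigcup_L\cO_{W_L}$. For $0\ne f\in R$ put
\[
\cQ=\cO^s[1/f]/\cO^s.
\]
A complex on an $X$-scheme is \emph{torsion} if its cohomology is killed by a nonzero element of $R$.
\end{setting}

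\subsection{An equational lemma for complexes}

\begin{lemma}\label{lem.Monic}
Let $U\subseteq W$ be a nonempty affine open set and $(\lambda_{ij})$ an $r\times r$ matrix over $\cO^s(U)$. Then
\[
(x_i)_i\longmapsto\Big(x_i^p-\sum_j\lambda_{ij}x_j\Big)_i
\]
is a bijection of $\cQ(U)^r$. In particular, the Frobenius map $\cQ\to F_*\cQ$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $S=\cO^s(U)$. If $x_i^p-\sum_j\lambda_{ij}x_j\in S$ for all $i$, then $S[x_1,\dots,x_r]$ is finite over the normal ring $S$. So all $x_i\in S$, which proves injectivity.

Given $b_i\in f^{-n}S$, choose $\epsilon\in f^nS$ with $\det(\lambda+\epsilon\cdot\mathrm{id})\neq0$. The system
\[
x_i^p-\sum_j\lambda_{ij}x_j-\epsilon x_i=b_i
\]
defines a nonzero finite \'etale algebra over the separably closed fraction field of $S$. It therefore has a solution in that field. The elements $f^nx_i$ satisfy a system of the same shape with all coefficients in $S$, so they lie in $S$. Thus $x_i\in S[1/f]$ and $\epsilon x_i\in S$, which proves surjectivity.
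\end{proof}

We use this through duality. Let $c:W\to V$ be a proper $X$-morphism, with $V$ separated and of finite type over $X$. Let $\cL$ be a line bundle on $W$ and let $C\in D^b_{\rm coh}(V)$ be torsion. Put $B=\RR\mathcal{H}om(C,\omega_V^\bullet)$ and choose $f$ killing its cohomology. Then
\begin{equation}\label{eq.Duality}
\begin{split}
\varinjlim_L\Hom\big(\RR c_*(\omega^\bullet_{W_L}\otimes\cL),C\big)&=\Hom\big(B,\RR c_*(\cO^s\otimes\cL^{-1})\big)\\
&=\Ext^{-1}\big(B,\RR c_*(\cQ\otimes\cL^{-1})\big).
\end{split}
\end{equation}
The first equality uses Grothendieck duality and the coherence of $B$. The second holds because $B$ has no nonzero maps to a complex on which $f$ is invertible. The same formula holds with $F^e_*\omega^\bullet_{W_L}$ and $F^e_*\cQ$, and composition with $\Tr^e$ corresponds to the Frobenius map $\cQ\to F^e_*\cQ$.

\begin{lemma}\label{lem.Equational}
Put $C_L=\RR c_*\omega^\bullet_{W_L}$. Let $C\in D^b_{\rm coh}(V)$ be torsion and let $\kappa:F_*C\to C$ be a morphism. Suppose $u:C_L\to C$ satisfies $u\circ\Tr^1=\kappa\circ F_*u$. Then the composite $C_{L'}\to C_L\xrightarrow{u}C$ is zero for some $L'\supseteq L$.
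\end{lemma}

\begin{proof}
Let $\phi:B\to F_*B$ be dual to $\kappa$. For a bounded complex $\mathcal{G}$ of quasi-coherent sheaves with a chain map $\psi:\mathcal{G}\to F_*\mathcal{G}$, consider the additive maps
\[
\delta:\Ext^i(B,\mathcal{G})\to\Ext^i(B,F_*\mathcal{G}),\qquad x\mapsto\psi\circ x-F_*x\circ\phi.
\]
They commute with the connecting maps of short exact sequences of pairs $(\mathcal{G},\psi)$. By \eqref{eq.Duality}, it suffices to show that they are bijective for $\mathcal{G}=\RR c_*\cQ$ with its Frobenius map.

Compute $\RR c_*\cQ$ by the \v{C}ech complex of a finite affine cover of $W$ whose members map into affine open subsets of $V$. By the five lemma we may treat each summand of each term separately. Such a summand is the pushforward, from an affine open set $\Spec\Lambda\subseteq V$, of the $\Lambda$-module $Q=\cQ(U)$ for some affine open $U\subseteq W$. So we may assume $V=\Spec\Lambda$ and $\mathcal{G}=Q$.

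Represent $B$ by a bounded above complex of finite free $\Lambda$-modules, and $\phi$ by a chain map. Then $\delta$ is induced by a map of complexes of abelian groups $\Hom(B,Q)\to\Hom(B,F_*Q)$. In each degree this map has the form considered in Lemma \ref{lem.Monic}, so it is bijective.
\end{proof}

The next lemma lets us trade Frobenius for a separable cover.

\begin{lemma}\label{lem.Separable}
For every line bundle $\cL$ on $W$ and every $e\geq0$, there is an $L$ with
\[
\Tr H^0(W_L,\omega_{W_L}\otimes\cL)\subseteq\Tr^eH^0(W,\omega_W\otimes\cL^{p^e}).
\]
\end{lemma}

\begin{proof}
Let $C$ be the truncation to degrees $\geq0$ of the cone of
\[
\Tr^e:\RR\Gamma(W,F^e_*\omega_W^\bullet\otimes\cL)\to\RR\Gamma(W,\omega_W^\bullet\otimes\cL).
\]
Over the generic point of $X$ this map is a surjection of modules in degree $0$, so $C$ is torsion. The natural map $u:\RR\Gamma(W,\omega_W^\bullet\otimes\cL)\to C$ satisfies $u\circ\Tr^e=0$. As $\cQ\to F^e_*\cQ$ is an isomorphism, \eqref{eq.Duality} with $V=X$ shows that $u$ vanishes on $\RR\Gamma(W_L,\omega_{W_L}^\bullet\otimes\cL)$ for some $L$. The kernel of $H^0(u)$ is the image of $\Tr^e$, and the lemma follows.
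\end{proof}

\subsection{Twisting by $\Pic^0$}

Let $A$ be an abelian variety over $k$ with dual $\hat A$, and let $Z=\mathbb{P}^d_R$. The integral transform with kernel the Poincar\'e bundle is an $R$-linear equivalence
\[
\Phi:D^b_{\rm coh}(A\times Z)\to D^b_{\rm coh}(\hat A\times Z).
\]
It exchanges pushforward along an isogeny with pullback along the dual isogeny. See \cite[Theorem 2.2 and (3.4)]{Muk81}, and \cite[Section 1]{Muk87} for the relative version.

The absolute Frobenius of $A\times Z$ is the relative Frobenius $A\times Z\to A^{(p)}\times Z$ followed by a base change of $F_Z$. Let $\mathrm{Ver}:\hat A^{(p)}\times Z\to\hat A\times Z$ be dual to the relative Frobenius, and let $w:\hat A^{(p)}\times Z\to\hat A\times Z$ be the base change of $F_Z$. The exchange property, flat base change and the projection formula give
\begin{equation}\label{eq.Exchange}
\Phi\circ F_*\cong T\circ\Phi,\qquad\text{where } T=w_*\mathrm{Ver}^*.
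\end{equation}
The functor $T$ is exact on coherent sheaves, because $w$ is finite and $\mathrm{Ver}$ is flat.

\begin{theorem}\label{thm.Technical}
In Setting \ref{set.Tower}, let $\cL$ be a line bundle on $W$. Suppose that $\cL\otimes a^*M$ is semiample for some $k$-morphism $a:W\to A$ and some $M\in\Pic^0(A)$. Then for every $0\neq f\in R$ there is a finite separable extension $L$ of $K(W)$ with
\[
\Tr H^0(W_L,\omega_{W_L}\otimes\cL)\subseteq\sum_{e\geq0}\Tr^e\big(f\cdot H^0(W,\omega_W\otimes\cL^{p^e})\big).
\]
\end{theorem}

\begin{proof}
We may replace $W$ by any $W_L$. After extracting roots, of order prime to $p$, of generating sections of a power of $\cL\otimes a^*M$, we may assume that $(\cL\otimes a^*M)^{p^b}$ is globally generated for some $b\geq0$. It is then the pullback of $\cO(1)$ along a map $\nu:W\to Z=\mathbb{P}^d_R$. Put $c=(a,\nu):W\to A\times Z$ and
\[
C_L=\RR c_*\omega^\bullet_{W_L},\qquad\cE^j_L=\cH^j(\Phi(C_L)).
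\]
These sheaves vanish unless $0\leq j\leq j_0$, where $j_0$ is independent of $L$. They are torsion for $j>0$, since the generic fiber of $W_L\to X$ is the spectrum of a field. By \eqref{eq.Exchange}, the trace of Frobenius induces $\theta:T\Phi(C_L)\to\Phi(C_L)$, and hence maps $\theta:T\cE^j_L\to\cE^j_L$. Call the system $\cE^j_\bullet$ \emph{pro-zero} if for every $L$ some transition map $\cE^j_{L'}\to\cE^j_L$ is zero.

\begin{claim}\label{claim.Kill}
Suppose $\cE^i_\bullet$ is pro-zero for all $i>j$. Let $\cN$ be a torsion coherent sheaf on $\hat A\times Z$ with a map $\theta:T\cN\to\cN$, and let $u:\cE^j_L\to\cN$ commute with $\theta$. Then $u$ vanishes on the image of $\cE^j_{L'}$ for some $L'\supseteq L$.
\end{claim}

\begin{proof}[Proof of claim]
By the hypothesis and the hyperext spectral sequence, taking $\cH^j$ gives a bijection
\[
\varinjlim_L\Hom(\Phi(C_L),\cN[-j])\to\varinjlim_L\Hom(\cE^j_L,\cN).
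\]
Since $T$ is exact, the same holds for $T\Phi(C_L)$ and $T\cE^j_L$. After enlarging $L$, we can therefore lift $u$ to a morphism $\Phi(C_L)\to\cN[-j]$ that commutes with $\theta$. The complex $C=\Phi^{-1}(\cN[-j])$ is coherent and torsion, and \eqref{eq.Exchange} turns $\theta$ into a morphism $\kappa:F_*C\to C$. Now apply Lemma \ref{lem.Equational}.
\end{proof}

Apply the claim to the identity of $\cE^j_L$. By descending induction on $j$, the system $\cE^j_\bullet$ is pro-zero for every $j>0$. Hence for every $L$, some map $\Phi(C_{L'})\to\Phi(C_L)$ factors through $\cE^0_L$.

Next write $K=K(W)$ and $\cE=\cE^0_K$. Let $\cJ\subseteq\cE$ be the sum of the images of the maps
\[
\theta^i\circ T^i(f):T^i\cE\to\cE,\qquad i\geq0,
\]
where $\theta^i$ is the $i$-fold composite. Finitely many terms suffice, say those with $i\leq r$. The quotient $\cE/\cJ$ is torsion and inherits the map $\theta$. By the claim with $j=0$, some $\cE^0_L$ maps into $\cJ$. Enlarging $L$, we obtain a factorization of the transition map as
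\begin{equation}\label{eq.Factor}
\Phi(C_L)\to\cJ\to\Phi(C_K).
\end{equation}

We now specialize to one twist. Let $h:\hat A\times Z\to\hat A\times X$ be the projection. For $M'\in\Pic^0(A)$ let $\iota:X\to\hat A\times X$ be the corresponding section, and for an integer $n$ put
\[
\Gamma_{M',n}(-)=H^0\big(\mathbf{L}\iota^*\,\RR h_*(-\otimes\cO(n))\big).
\]
Base change gives $\Gamma_{M',n}(\Phi(C))=H^0(A\times Z,C\otimes M'(n))$ for every $C\in D^b_{\rm coh}(A\times Z)$. By Serre vanishing, for $n\gg0$ the functor $\RR h_*(-\otimes\cO(n))$ takes the surjection $\bigoplus_{i\leq r}T^i\cE\to\cJ$ to a surjection of sheaves in degree $0$. For these $n$ and every $M'$, the functor $\Gamma_{M',n}$ then also takes it to a surjection.

Each composite $T^i\cE\to\cJ\to\Phi(C_K)$ factors through the map $\Phi(F^i_*C_K)\to\Phi(C_K)$ induced by $\Tr^i(f\cdot-)$. So applying $\Gamma_{M',n}$ to \eqref{eq.Factor} gives
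\begin{equation}\label{eq.Twisted}
\Tr H^0(W_L,\omega_{W_L}\otimes\cL')\subseteq\sum_{i\leq r}\Tr^i\big(f\cdot H^0(W,\omega_W\otimes(\cL')^{p^i})\big)
\end{equation}
for $\cL'=a^*M'\otimes\nu^*\cO(n)$.

For $e\gg0$ the bundle $\cL^{p^e}$ has this form, with $M'=M^{-p^e}$ and $n=p^{e-b}$. Apply $\Tr^e$ to \eqref{eq.Twisted}. We find that the trace to $W$ of $\Tr^eH^0(W_L,\omega_{W_L}\otimes\cL^{p^e})$ lies in the sum in the statement. Lemma \ref{lem.Separable}, applied to $W_L$, finishes the proof.
\end{proof}

\section{Alterations}

\begin{theorem}\label{thm.Main}
Let $(X,\Delta,\fa^t)$ be a triple. Suppose that, \'etale locally on $X$, there is an abelian $\bQ$-divisor $N$ such that $\sR(-K_X-\Delta+N)$ is finitely generated. Then there is a separable alteration $\pi:Y\to X$ with $\fa\cO_Y=\cO_Y(-G)$ and
\[
\tau(X,\Delta,\fa^t)=\Image\big(\pi_*\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta)-tG\rceil)\to\cO_X\big).
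\]
The same holds for every alteration dominating $Y$. If $X$ is of finite type over $k$, then $Y$ can be chosen regular.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.Easy} it suffices to find a separable $Y$ with $I_Y\subseteq\tau(X,\Delta,\fa^t)$. We may then blow up $\fa$. Over a perfect field, de Jong's regular alterations can be taken separable \cite[Theorem 4.1]{dJ}, which gives the last statement.

Suppose first that $X=\Spec R$ and that $N$ exists on $X$, with $nN\sim a^*M$. The group $\hat A(\bar k)$ is divisible. So after an \'etale base change given by a finite extension of $k$, we may assume $N\sim_\bQ a^*M$. Put $D=-K_X-\Delta+N$. The map $X'=\Proj\sR(D)\to X$ is small, and the strict transform of $D$ is $\bQ$-Cartier and ample \cite[Section 2.2]{CEMS}.

Let $W_0\to X'$ be a projective birational map from a normal scheme on which $a$ is a morphism and $\fa\cO_{W_0}=\cO_{W_0}(-G)$ is invertible. Let $D_0$ be the pullback to $W_0$ of the strict transform of $D$. Let $N_0\sim_\bQ a^*M$ be the $\bQ$-Cartier $\bQ$-divisor on $W_0$ whose pushforward is $N$. The divisor $P=D_0-N_0$ is nef, and it is numerically trivial over $X'$. By Lemma \ref{lem.Nef}, its pullback to any alteration of $W_0$ is $-\pi^*(K_X+\Delta)$.

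Choose a finite separable cover $W\to W_0$ on which $P$ and $tG$ become Cartier. For denominators prime to $p$ one extracts roots of local equations. For the denominator $p$, note that if $g\neq0$ is regular and $z^p+gz+g=0$, then $1+z$ is a unit and $\Div(g)=p\Div(z)$. Put $\cL=\cO_W(P-tG)$. Since $D_0-tG$ is semiample, so is $\cL\otimes a^*M$.

\begin{claim}
There is a nonzero $f_1\in R$ such that for all $e\geq0$,
\[
f_1\cdot H^0(W,\omega_W\otimes\cL^{p^e})\subseteq\fa^{\lceil tp^e\rceil}\cdot H^0(W,\omega_W(p^eP)).
\]
\end{claim}

\begin{proof}[Proof of claim]
By Fujita vanishing over a Noetherian ring \cite[Theorem 1.5]{Kee}, there is a line bundle $\mathcal{A}$ such that all nef twists of $\mathcal{F}=\omega_W\otimes\mathcal{A}$ have no higher cohomology. As $W$ is generically finite over $\Spec R$, we may realize $\mathcal{A}$ as an ideal sheaf containing a nonzero $f_2\in R$.

Choose $r$ generators of $\fa$ and tensor their Koszul complex on $W$ with $\mathcal{F}(p^eP-mG)$. The result is exact, and for $m\geq r$ its terms have no higher cohomology. Hence
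\[
H^0(\mathcal{F}(p^eP-mG))=\fa\cdot H^0(\mathcal{F}(p^eP-(m-1)G))\qquad\text{for }m\geq r.
\]
Iterating from $m=\lfloor tp^e\rfloor$ shows that $f_1=f_2g^{r+1}$ works, for any nonzero $g\in\fa$.
\end{proof}

The trace to $X$ sends $H^0(W,\omega_W(p^eP))$ into $\cO_X(\lceil K_X-p^e(K_X+\Delta)\rceil)$, as one checks in codimension one. Let $f_0$ be an element for which \eqref{eq.TauSum} holds, and apply Theorem \ref{thm.Technical} with $f=f_0f_1$. Taking the trace to $X$, we get
\[
I_{W_L}\subseteq\sum_{e\geq0}\Tr^e\big(f_0\,\fa^{\lceil tp^e\rceil}\,\cO_X(\lceil K_X-p^e(K_X+\Delta)\rceil)\big)=\tau(X,\Delta,\fa^t).
\]

In general, the above gives an \'etale cover of $X$ by finitely many integral affine schemes $X_i$, with separable projective alterations $Y_i\to X_i$ that compute the test ideal. Let $\widetilde X$ be the normalization of $X$ in a finite Galois extension of $K(X)$ containing all the $K(Y_i)$. Each component of $\widetilde X\times_XX_i$ is an open subset of $\widetilde X$ and has a rational map to $Y_i$ over $X_i$. Let $Y\to\widetilde X$ be a normalized blowup that resolves each of these finitely many maps on its open set. Every component of $Y\times_XX_i$ dominates $Y_i$. So $I_Y\subseteq\tau(X,\Delta,\fa^t)$ holds on each $X_i$, and hence on $X$.
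\end{proof}

\begin{corollary}\label{cor.Finite}
If $\sR(-K_X-\Delta)$ is finitely generated, then \eqref{eq.Formula} holds for a finite separable map $\pi:Y\to X$.
\end{corollary}

\begin{proof}
Take $N=0$ and $\fa=\cO_X$ in the preceding proof. Over each member of a finite affine cover we may take $W_0=X'$, so the resulting alteration is finite over $X'$. Taking a compositum, we find a finite separable $L/K(X)$ such that the normalization $Y'$ of $X'$ in $L$ computes $\tau(X,\Delta)$. Let $Y$ be the normalization of $X$ in $L$. The map $Y'\to Y$ is small, so $I_Y=I_{Y'}$.
\end{proof}

\begin{corollary}\label{cor.Trees}
Let $X$ be a normal variety over an algebraically closed field, and let $\mu:W\to X$ be the normalized blowup of a zero-dimensional subscheme. Suppose that $\Pic^0$ of each reduced closed fiber contains no copy of $\mathbb{G}_m$. Suppose also that $K_X+\Delta=\mu_*P$, with $P$ $\bQ$-Cartier and numerically trivial over $X$. Then the conclusion of Theorem \ref{thm.Main} holds.

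In particular, it holds for every triple on a normal surface whose dual graphs are trees.
\end{corollary}

\begin{proof}
By Lemma \ref{lem.NoTorus} we can take $N=K_X+\Delta$ \'etale locally. For a surface, let $W$ be a resolution with simple normal crossing exceptional divisor that is an isomorphism over the regular locus. It is the blowup of a zero-dimensional subscheme. Let $P$ be Mumford's pullback of $K_X+\Delta$. For a tree of smooth curves, $\Pic^0$ is the product of the Jacobians of the components.
\end{proof}

For example, let $C$ be a curve of genus at least two, and let $M\in\Pic^0(C)$ have infinite order. The cone over $C$ with polarization $\omega_C\otimes M$ is not $\bQ$-Gorenstein, so its anti-canonical algebra is not finitely generated. Corollary \ref{cor.Trees} applies to every triple on this cone.

\section{Surfaces}

We now show that a cycle in a dual graph always obstructs \eqref{eq.Formula}.

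\begin{setting}\label{set.Cycle}
The field $k$ is algebraically closed, and $\lambda\in k^\times$ is not a root of unity. The normal surface $X=\Spec R$ has a single singular point $x$, with ideal $\fm$. The resolution $\mu:W\to X$ is an isomorphism away from $x$. Its exceptional divisor $E$ has simple normal crossings, with set of nodes $\Sigma$.

We assume that the dual graph contains a cycle. Thus there are distinct components $C_1,\dots,C_l$ with $l\geq2$, and distinct nodes $y_1,\dots,y_l$, such that $y_{i-1},y_i\in C_i$. Here $y_0=y_l=:y$.
\end{setting}

\subsection{A class with bounded Frobenius orbit}

A small punctured neighborhood of $y$ in $E$ has two connected components. For $\xi\in k^\times$ we define a line bundle $\cP_\xi$ on the formal completion of $W$ along $E$. Take the trivial bundle away from $y$ and the trivial bundle near $y$. Glue the first to the second by multiplication by $\xi$ along $C_1$ and by the identity along $C_l$. Then $\cP_\xi$ has degree zero on every component of $E$, and $\cP_\xi^{n}=\cP_{\xi^n}$ compatibly with the trivializations.

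A line bundle on the formal completion is determined by its restriction to a large thickening of $E$. So by Grothendieck's existence theorem and Artin approximation, we may replace $X$ by an \'etale neighborhood of $x$ and assume that $\cP_\lambda$ is the completion of $\cO_W(P)$ for a divisor $P$. Adding the divisor of an element of $R$, we may also assume $\mu_*P\geq K_X$.

Let $\rho:Y\to W$ be an alteration with $Y$ regular, possibly the identity. Write $E_Y$ and $\Sigma_Y$ for the preimages of $E$ and $\Sigma$, and put $\cH_Y=\cO_Y(\infty E_Y)/\cO_Y$. Since $E_Y$ is a Cartier divisor,
\[
H^1(E_Y,\cH_Y\otimes\cP_\lambda^n)=H^2_{E_Y}(Y,\cO_Y(n\rho^*P)).
\]
We also have $H^0(E_Y,\cH_Y\otimes\cP_\xi)=0$. Indeed, a nonzero section with polar divisor $D>0$ would give a nonzero section of $\cO_C(D)\otimes\cP_\xi$ on every component $C$ of $D$. Then $D^2\geq0$, contradicting negative definiteness.

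Using the trivializations of $\cP_\xi$, the sequence of cohomology with supports in $\Sigma_Y$ becomes an exact sequence of $R$-modules
\begin{equation}\label{eq.Cousin}
0\to H^0(E_Y\setminus\Sigma_Y,\cH_Y)\xrightarrow{\ \partial_\xi\ }H^1_{\Sigma_Y}(\cH_Y)\to H^1(E_Y,\cH_Y\otimes\cP_\xi).
\end{equation}
Its first two terms do not depend on $\xi$. It is compatible with pullback in $Y$, and $F\circ\partial_\xi=\partial_{\xi^p}\circ F$. For $Y=W$ the middle term is the direct sum of the modules $H^2_{y'}(\cO_W)$ for $y'\in\Sigma$.

\begin{lemma}\label{lem.Eigenvector}
There are $c\in H^2_y(\cO_W)$, $b\in H^0(E\setminus\Sigma,\cH_W)$, a power $q=p^r$ and a nonzero $s\in R$ such that:
\begin{enumerate}
\item[(a)] $s\,F^r(c)=\xi c-\partial_\xi(b)$ for every $\xi\in k^\times$;
\item[(b)] $b$ has a pole along $C_1$, and the integer $h=-\ord_{C_1}(s)-(q-1)\ord_{C_1}(b)$ is positive and not divisible by $q$.
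\end{enumerate}
\end{lemma}

\begin{proof}
Choose an effective divisor $Z$ with support $E$ and with $-Z$ ample. Let $u,u'$ be local equations of $C_1,C_l$ at $y$, and let $z,z'$ be the coefficients of these curves in $Z$. Put $c=[u^{-z}(u')^{-z'}]$.

We move $c$ once around the cycle. The curve $C_i\setminus\{y_i\}$ is affine, so the boundary map
\[
H^0\big(C_i\setminus\{y_{i-1},y_i\},\ \cO_W(\infty C_i)/\cO_W\big)\to H^2_{y_{i-1}}(\cO_W)
\]
is surjective. Choose such a section $b_1$ on $C_1$ with boundary $c$ at $y$. Inductively, choose $b_{i+1}$ on $C_{i+1}$ whose boundary at $y_i$ cancels that of $b_i$. Let $-c'$ be the boundary of $b_l$ at $y$, and put $b=\sum_i b_i$. The gluing factor $\xi$ affects only the contribution of $b_1$ at $y$. Hence
\[
\partial_\xi(b)=\xi c-c'\qquad\text{for all }\xi.
\]
Let $j$ be the order of the pole of $b$ along $C_1$. Then $u^jc=0$, so $j\geq z$.

Choose $n>j$ so large that $c'=[g/(uu')^n]$ for some $g\in\cO_{W,y}$. Take $q=p^r>n$. If $q$ is large enough, Serre vanishing gives a section
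\[
s\in H^0(W,\cO_W(nE-qZ))\subseteq R
\]
with two properties. First, $s/(u^{qz-n}(u')^{qz'-n})\equiv g$ modulo $(u^n,(u')^n)$ at $y$. Second, $s$ generates $\cO_W(nE-qZ)$ at some other point of $C_1$. The first property gives $sF^r(c)=c'$, which is (a). The second gives $\ord_{C_1}(s)=qz-n$. Thus $h=q(j-z)+(n-j)$ with $0<n-j<q$, which is (b).
\end{proof}

Fix these data. Let $\eta\in H^2_E(W,\cO_W(P))$ be the image of $c$, and put $\lambda_e=\lambda^{q^e}$. Apply (a) with $\xi=\lambda_1,\lambda_2,\dots$ in turn. We see that $(sF^r)^e(\eta)$ is a scalar multiple of the image of $c$ in $H^2_E(W,\cO_W(q^eP))$. Since $c$ is killed by some power $\fm^m$,
\begin{equation}\label{eq.Bounded}
\fm^m\cdot s^{(q^e-1)/(q-1)}F^{re}(\eta)=0\qquad\text{for all }e\geq0.
\end{equation}
This is a tight closure relation. We show next that no alteration kills the class.

\begin{proposition}\label{prop.Survives}
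Let $\rho:Y\to W$ be an alteration with $Y$ regular, and suppose $\sigma\in K(Y)$ satisfies $\sigma^{q-1}=s$. Then $\sigma\rho^*\eta\neq0$ in $H^2_{E_Y}(Y,\cO_Y(\rho^*P))$.
\end{proposition}

\begin{proof}
We omit $\rho^*$ from the notation. Suppose $\sigma\eta=0$. By \eqref{eq.Cousin}, $\sigma c=\partial_{\lambda_0}(a_0)$ for some $a_0$. Define
\[
a_{e+1}=\lambda_{e+1}^{-1}\big(F^r(a_e)+\sigma b\big).
\]
Lemma \ref{lem.Eigenvector}(a) says that $F^r(\sigma c)=\xi\sigma c-\partial_\xi(\sigma b)$. By induction, $\partial_{\lambda_e}(a_e)=\sigma c$ for all $e$. The maps $\partial_{\lambda_e}$ are injective and $R$-linear, so $\fm^ma_e=0$ for all $e$.

Take the valuation $v$ of a component of $E_Y$ dominating $C_1$, and extend it to an algebraic closure of $K(Y)$. Normalize it so that $v=(q-1)\ord_{C_1}$ on $K(X)$. The field $K_1=K(X)(\sigma)$ is Galois over $K(X)$ of degree dividing $q-1$, so $v(K_1^\times)\subseteq\mathbb{Z}$. Let $O_1$ be its valuation ring.

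Let $\alpha_e\in K(Y)$ and $\beta\in K_1$ represent the germs of $a_e$ and $-\sigma b$ at the generic point of our component. Then $v(\beta)=-h$, and there is a constant $\gamma>0$ with $v(\alpha_e)\geq-\gamma$ for all $e$. Write $\equiv$ for congruence modulo elements of nonnegative value. We have $\alpha_e^q\equiv\beta+\lambda_e^q\alpha_{e+1}$. Taking $q$th roots and iterating gives
\begin{equation}\label{eq.Series}
\alpha_e\equiv\sum_{i=1}^{d}\lambda_e^{i-1}\beta^{1/q^i}+\lambda_e^d\,\alpha_{e+d}^{1/q^d}\qquad\text{for all }d\geq1.
\end{equation}

The elements of $K(Y)$ of value at least $-\gamma$, modulo those of nonnegative value, form an $O_1$-module of finite length. So there is a relation $\sum_{e=0}^ng_e\alpha_e\equiv0$ with $g_e\in O_1$ and $g_n=1$. Put $w_i=\sum_eg_e\lambda_e^{i-1}\in O_1$. By \eqref{eq.Series},
\begin{equation}\label{eq.Small}
v\Big(\sum_{i=1}^dw_i\beta^{1/q^i}\Big)\geq-\gamma/q^d\qquad\text{for all }d\geq1.
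\end{equation}

The $\lambda_e$ are distinct elements of $k$, because $\lambda$ is not a root of unity. By the Vandermonde determinant, some $w_j$ is a unit of $O_1$. The $j$th term in \eqref{eq.Small} then has value exactly $-h/q^j$. The later terms have larger value, and so does the whole sum when $d\gg0$. Hence
\[
v\Big(\sum_{i<j}w_i\beta^{1/q^i}\Big)=-h/q^j.
\]
This last sum lies in $K_1^{1/q^{j-1}}$, whose nonzero elements have values in $q^{1-j}\mathbb{Z}$. So $q$ divides $h$, contradicting Lemma \ref{lem.Eigenvector}(b).
\end{proof}

\subsection{Failure of the formula}

\begin{theorem}\label{thm.Surfaces}
Let $X$ be a normal surface over an algebraically closed field $k\neq\overline{\mathbb{F}}_p$. The following are equivalent.
\begin{enumerate}
\item[(a)] The dual graph of every singular point of $X$ is a tree.
\item[(b)] The conclusion of Theorem \ref{thm.Main} holds for every triple on every surface \'etale over $X$.
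\item[(c)] For every pair $(X',\Delta)$ with $X'$ \'etale over $X$, we have $\tau(X',\Delta)=\bigcap_YI_Y$, where $Y$ runs over the alterations of $X'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor.Trees} shows that (a) implies (b), and Lemma \ref{lem.Easy} shows that (b) implies (c). Suppose (a) fails. Passing to an \'etale neighborhood, we are in Setting \ref{set.Cycle}, with $P$, $q$, $s$ and $\eta$ as above. Put
\[
\Delta=\mu_*P-K_X+\tfrac1{q-1}\Div_X(s)\geq0.
\]
By duality, $H^2_E(W,\cO_W(P))$ is the Matlis dual at $x$ of $H^0(W,\omega_W(-P))$. Under this duality Frobenius and pullback are adjoint to the trace maps. We show that $\eta$ annihilates $\tau(X,\Delta)$ but does not annihilate $I_Y$ for large $Y$.

By \eqref{eq.TauVeronese} and Lemma \ref{lem.Nef} applied to $-P$, the ideal $\tau(X,\Delta)$ is the sum of the modules
\[
\Tr^{re}\big(f\,s^{(q^e-1)/(q-1)}\,H^0(W,\cO_W((1-q^e)P))\big).
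\]
We may take $f=f_1f_2$ with $f_1\cO_W(P)\subseteq\cO_W(K_W)$ and $f_2\in\fm^m$. The displayed module then lies in
\[
\Tr^{re}\big(f_2\,s^{(q^e-1)/(q-1)}\,H^0(W,\omega_W(-q^eP))\big)\subseteq H^0(W,\omega_W(-P)).
\]
By \eqref{eq.Bounded}, it is annihilated by $\eta$.

By resolution of surface singularities, every alteration of $X$ is dominated by some $Y$ as in Proposition \ref{prop.Survives}. For such $Y$, Lemma \ref{lem.Nef} gives $\pi^*(K_X+\Delta)=\rho^*P+\Div_Y(\sigma)$. Thus
\[
I_Y=\Tr\big(\sigma\cdot H^0(Y,\omega_Y(-\rho^*P))\big).
\]
Since $\sigma\rho^*\eta\neq0$, this module is not annihilated by $\eta$. Hence $I_Y\supsetneq\tau(X,\Delta)$ for every alteration.

Finally, Corollary \ref{cor.Finite} on the regular locus of $X$ shows that $I_Y/\tau(X,\Delta)$ has finite length for large $Y$. So the directed family of the $I_Y$ has a smallest member, and (c) fails.
\end{proof}

To remove the boundary, we absorb it into the canonical class of a cover.

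\begin{lemma}\label{lem.Canonical}
Let $X=\Spec R$ be a normal affine surface over $k$, and let $D$ be a Weil divisor on $X$. There is a finite surjection $\phi:X'\to X$ from a normal surface with $K_{X'}\sim\phi^*D$.
\end{lemma}

\begin{proof}
Let $B$ be a Weil divisor and $n>0$ a multiple of $p$. Choose a nonzero section $g_1$ of $\cO_X((n-1)B)$ with nonempty zero divisor. Choose a section $g_0$ of $\cO_X(nB)$ that vanishes to order exactly one along each component of that divisor. The ring
\[
S=\bigoplus_{i=0}^{n-1}H^0(X,\cO_X(-iB))z^i,\qquad z^n+g_1z+g_0=0,
\]
is reflexive over $R$. At each point of codimension one, its equation is either \'etale or Eisenstein, and the second case occurs. So $S$ is a normal domain. Over $X_{\rm reg}$, it defines a divisor in the total space of $\cO_X(B)$. By adjunction, its canonical class is the pullback of $K_X+(n-1)B$.

Apply this first with $n=2p$ and $B=D-K_X$, and then with $n=p$ and the pullback of $-2(D-K_X)$. Since $(2p-1)-2(p-1)=1$, the composite cover works.
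\end{proof}

\begin{theorem}\label{thm.NoBoundary}
Over every algebraically closed field $k\neq\overline{\mathbb{F}}_p$ of characteristic $p$, there is a normal affine surface $X'$ with $\tau(X')\subsetneq\bigcap_YI_Y$, where $Y$ runs over all alterations of $X'$.
\end{theorem}

\begin{proof}
The surface $x_1x_2x_3+x_1^4+x_2^4+x_3^4=0$ is singular only at the origin. Its blowup there is normal, and the exceptional curve is a triangle of lines. So its dual graph has a cycle, and an \'etale neighborhood $X$ of the origin is as in Setting \ref{set.Cycle}.

Adjoin $\sigma=s^{1/(q-1)}$, normalize, and apply Lemma \ref{lem.Canonical}. We obtain a finite normal cover $X'\to X$ on which $\sigma$ is a function and $K_{X'}$ is the pullback of $\mu_*P$. Let $W'$ be a resolution of $X'$ dominating $W$. The pullback $P'$ of $P$ to $W'$ is numerically trivial over $X'$ and pushes forward to $K_{X'}$.

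Let $\eta'\in H^2_{E_{W'}}(W',\cO_{W'}(P'))$ be $\sigma$ times the pullback of $\eta$. Since $\sigma^{q^e}=\sigma s^{(q^e-1)/(q-1)}$, equation \eqref{eq.Bounded} gives $\fm^mF^{re}(\eta')=0$ for all $e$. By Proposition \ref{prop.Survives}, $\eta'$ stays nonzero on every regular alteration of $W'$. These are the two properties used in the proof of Theorem \ref{thm.Surfaces}. That proof now applies to $(X',0)$, $P'$ and $\eta'$, with $s$ and $\sigma$ replaced by $1$ and with $x$ replaced by its finite preimage.
\end{proof}

In dimension at least three we have only the sufficient condition of Corollary \ref{cor.Trees}.

\begin{question}
Let $x\in X$ be an isolated normal singularity of dimension at least three over an algebraically closed field $k\neq\overline{\mathbb{F}}_p$. Suppose that it has a log resolution whose dual complex has positive first Betti number. Does \eqref{eq.Formula} fail for some numerically log $\bQ$-Gorenstein pair on an \'etale neighborhood of $x$?
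\end{question}

\end{document}
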